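\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\zsn}{\mathbb{Z}[S_n]}
\newcommand{\csm}{c_{SM}}
\newcommand{\csmt}{c_{SM}^T}
\newcommand{\fk}{FK_n}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cT}{\mathcal{T}}

\title[Chern classes of Schubert cells and Dunkl elements]{Chern classes of Schubert cells and Dunkl elements: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of S.~J.~Lee's formula for the Chern-Schwartz-MacPherson classes of Schubert cells in terms of the Fomin-Kirillov algebra, and hence of his theorem that the nonnegativity conjecture in that algebra makes these classes nonnegative in type A. Starting from MacPherson's axioms, the proof consists of two computations on a Bott-Samelson variety: adjunction and a telescoping sum. The first alone gives Lee's equivariant formula in terms of Bott-Samelson structure constants, in all types. A separate argument at the end proves strict and equivariant positivity without assuming the conjecture.
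\end{abstract}

\maketitle

\section{Introduction}

MacPherson \cite{Mac74} extended the total Chern class of a smooth compact variety to a natural transformation $c_*$ from constructible functions to homology, and Ohmoto \cite{Ohm06} made the theory equivariant. The value of $c_*$ on the characteristic function of a constructible set $U$ is the Chern-Schwartz-MacPherson (CSM) class $\csm(U)$.

For a Schubert cell $X(w)^\circ$ in a flag variety, write the ordinary and the torus-equivariant CSM classes as
$$\csm(X(w)^\circ)=\sum_v c(w;v)[X(v)],\qquad \csmt(X(w)^\circ)=\sum_v c_T(w;v)[X(v)].$$
Aluffi and Mihalcea \cite{AM16} found a recursion for these classes and conjectured that the coefficients are positive for $v\le w$. Huh \cite{Huh16} had settled the non-equivariant problem for Grassmannians. Lee \cite{Lee16} expressed $c(w;v)$ in type A through the Fomin-Kirillov algebra \cite{FK99}, and so tied the problem to the nonnegativity conjecture in that algebra.

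The purpose of this paper is to give a direct proof of Lee's two main theorems. The first one reads as follows, in the notation of Section 3.

\begin{thm}[{\cite[Theorems 1.1 and 4.1]{Lee16}}]\label{main1}
For $w,v\in S_n$, the number $c(w;v)$ is the sum of the coefficients of $w*\Sch_v(\theta)\in\zsn$. Consequently, if the nonnegativity conjecture holds, then $c(w;v)\ge0$.
\end{thm}

The second one holds in every type.

\begin{thm}[{\cite[Theorems 1.2 and 6.3]{Lee16}}]\label{main2}
Let $\bfi$ be a reduced word of $w$, of length $m$. In terms of the equivariant structure constants of its Bott-Samelson variety (see Section 5),
$$c_T(w;v)=\sum_{K,K'\subset[m],\ \bfi_K\in R(v)}p^{\bfi,[m]}_{K,K'}.$$
\end{thm}

Lee's proof translates the recursion of \cite{AM16} into the nil-Hecke algebra, lifts it to a generalized nil-Hecke algebra with a coproduct, and maps the result to a smash product with the Fomin-Kirillov algebra. The shortest route to Theorem \ref{main1} that we know from later work is to iterate the Chevalley formula for CSM classes and take degrees. That formula carries the difficulty. It is proved through stable envelopes \cite{Su16,AMSS23}, or through a Demazure-Lusztig recursion and a commutation formula in the degenerate affine Hecke algebra \cite[Appendix]{MNS}. The inequality $c(w;v)\ge 0$ itself is now known unconditionally, by means of characteristic cycles of Verma modules \cite{AMSS23}.

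Our proof needs no recursion for CSM classes, no Hecke algebra and no stable envelopes. We pull the Schubert class back to the Bott-Samelson variety and expand it in the classes of the closed strata. The coefficients add up to $c_T(w;v)$, because every open stratum has Euler characteristic one (Lemma \ref{sum}). This is already Theorem \ref{main2}. In type A, multiplication by $x_a$ acts on the strata as the Dunkl element $\theta_a$ acts on permutations (Lemma \ref{wire}). This gives Theorem \ref{main1}. The saving comes from doing the whole computation on the Bott-Samelson variety: the recursion is needed only if one wants to push the CSM class down to the flag variety explicitly.

The paper is organized as follows. Sections 2 and 3 fix the notation for CSM classes and for the Fomin-Kirillov algebra. Section 4 states the type A formula precisely and draws its consequences. Section 5 recalls Bott-Samelson varieties. The two lemmas and the two theorems are proved in Sections 6 and 7. Section 8, on which nothing else depends, proves strict and equivariant positivity unconditionally.

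\section{CSM classes of Schubert cells}

Let $T\subset B\subset G$ be a maximal torus and a Borel subgroup of a complex simple group, with Weyl group $W$, simple reflections $s_i$ and minimal parabolic subgroups $P_i$. Put $X=G/B$ and $X(w)^\circ=BwB/B$, and let $X(w)$ be the closure of this cell. On a smooth projective $T$-variety we identify equivariant homology and cohomology by Poincar\'e duality, and we write $\langle a,z\rangle=\int a\cap z\in H_T^*(pt)$. Let $\{\sigma_v\}$ be the basis of $H_T^*(X)$ dual to $\{[X(v)]\}$. Then
\begin{equation}\label{coef}
c_T(w;v)=\langle\sigma_v,\csmt(X(w)^\circ)\rangle.
\end{equation}

We use only the defining properties of the classes $\csmt(U)=c_*^T(\mathbf 1_U)$ of $T$-stable constructible sets \cite{Mac74,Ohm06}:
\begin{enumerate}
\item[(C1)] $\csmt$ is additive on disjoint unions.
\item[(C2)] If $U$ is smooth and closed, with tangent bundle $\cT_U$, then $\csmt(U)=c^T(\cT_U)\cap[U]$.
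\item[(C3)] $c_*^T$ commutes with proper push-forward. In particular $\int\csmt(U)=\chi(U)$, and $\mu_*\csmt(U)=\csmt(\mu(U))$ if a proper equivariant map $\mu$ embeds $U$.
\end{enumerate}
Everything in this section and in Sections 5 and 6 may also be read non-equivariantly.

For $G=SL(n)$, the points of $X$ are flags $F_1\subset\dots\subset F_n=\mathbb C^n$. Put $x_a=-c_1(F_a/F_{a-1})$. In ordinary cohomology $\sigma_v=\Sch_v(x_1,\dots,x_n)$, where $\Sch_v$ is the Schubert polynomial \cite[Chapter 10]{Ful97}.

\section{The Fomin-Kirillov algebra}

The algebra $\fk$ of \cite{FK99} has generators $[ij]$ for $1\le i<j\le n$. Each generator has square zero, generators with disjoint indices commute, and for $i<j<k$
\begin{equation}\label{three}
[ij][jk]=[jk][ik]+[ik][ij],\qquad [jk][ij]=[ik][jk]+[ij][ik].
\end{equation}
Set $[ji]=-[ij]$. The Dunkl elements $\theta_a=\sum_{b\ne a}[ab]$ commute with each other \cite{FK99}, so they can be substituted into a polynomial.

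\begin{conj}[Nonnegativity conjecture \cite{FK99}]\label{posfk}
Each $\Sch_v(\theta)$ is a nonnegative linear combination of monomials in the generators $[ij]$, $i<j$.
\end{conj}

Let $t_{ij}$ be the transposition of $i$ and $j$. For $i<j$, Lee's \emph{extended Bruhat action} on $\zsn$ is given by $w*[ij]=wt_{ij}$ if $\ell(wt_{ij})<\ell(w)$, that is, if $w(i)>w(j)$, and by $w*[ij]=0$ otherwise. Hence for any $a\ne b$
\begin{equation}\label{star}
w*[ab]=\big(\mathbf 1_{w(a)>w(b)}-\mathbf 1_{a>b}\big)\,wt_{ab}.
\end{equation}

These operators define a right action of $\fk$. Only (\ref{three}) needs checking. Let $(y_1,y_2,y_3)$ be the entries of $w$ in positions $i,j,k$. Each of the three monomials in the first relation either kills $w$ or rearranges these entries to $(y_2,y_3,y_1)$. The latter happens, respectively, when $y_1$ is the largest, when $y_1>y_2>y_3$, and when $y_1>y_3>y_2$. For the second relation the rearrangement is $(y_3,y_1,y_2)$, and the conditions are that $y_3$ is the smallest, that $y_2>y_1>y_3$, and that $y_1>y_2>y_3$. In both cases the first condition is the disjoint union of the other two.

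\section{Consequences of the nonnegativity conjecture}

Let $\psi:\zsn\to\mathbb Z$ be the sum of the coefficients, and let $p^w_{u,v}$ be the coefficient of $\sigma_w$ in $\sigma_u\sigma_v\in H^*(X)$. We prove the following statement in Section 7.

\begin{thm}\label{main}
For $w,v\in S_n$, write $w*\Sch_v(\theta)=\sum_u f(w,v,u)\,u$. Then
$$c(w;v)=\psi(w*\Sch_v(\theta))=\sum_u f(w,v,u).$$
Moreover, $f(w,v,u)=p^w_{u,v}$ whenever $\ell(w)=\ell(u)+\ell(v)$.
\end{thm}

Theorem \ref{main1} follows. Indeed, a monomial in the generators sends $w$ to a permutation or to zero, so Conjecture \ref{posfk} for $v$ makes every $f(w,v,u)$ nonnegative. We also recover Lee's sharper conclusion that, under the conjecture,
\begin{equation}\label{refined}
c(w;v)\ \ge\sum_{\ell(u)=\ell(w)-\ell(v)}p^w_{u,v}.
\end{equation}
The right side is positive for $v\le w$, since $\sum_u p^w_{u,v}[X(u)]=\sigma_v\cap[X(w)]$ is then the class of a nonempty Richardson variety.

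\section{Bott-Samelson varieties}

Let $\bfi=(i_1,\dots,i_m)$ be a word, reduced or not. For $K\subset[m]=\{1,\dots,m\}$, let $\bfi_K$ be the subword in positions $K$, and let $w_K\in W$ be its product. The set of reduced words of $v$ is denoted by $R(v)$.

The Bott-Samelson variety $\Gamma$ of $\bfi$ consists of the sequences $(F^0,\dots,F^m)$ in $X$ such that $F^0=eB$ and, for each $j$, the points $F^{j-1}$ and $F^j$ have the same image in $G/P_{i_j}$. It is a tower of $\mathbb P^1$-bundles with sections $F^j=F^{j-1}$. Let $\mu:\Gamma\to X$ be the map to $F^m$, and put
$$D_j=\{F^j=F^{j-1}\},\qquad \Gamma_K=\bigcap_{j\notin K}D_j,\qquad \Gamma_K^\circ=\Gamma_K\setminus\bigcup_{j\in K}D_j.$$
The following facts are classical \cite{Dem74}, \cite[Section 2.2]{BK05}.
\begin{enumerate}
\item[(B1)] The $D_j$ are smooth divisors meeting transversally, and $\Gamma_K$ is the Bott-Samelson variety of $\bfi_K$.
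\item[(B2)] Each $\Gamma_K^\circ$ is an affine space of dimension $|K|$. Hence the $[\Gamma_K]$ form a basis of $H_*^T(\Gamma)$ over $H_T^*(pt)$.
\item[(B3)] If $\bfi_K$ is reduced, then $\mu$ maps $\Gamma_K^\circ$ isomorphically onto $X(w_K)^\circ$, so $\mu_*[\Gamma_K]=[X(w_K)]$. Otherwise $\dim\mu(\Gamma_K)<|K|$, so $\mu_*[\Gamma_K]=0$.
\end{enumerate}
As in \cite{Wil04}, let $\{\sigma_K\}$ be the basis of $H_T^*(\Gamma)$ dual to $\{[\Gamma_K]\}$. The structure constants are defined by $\sigma_K\sigma_{K'}=\sum_L p^{\bfi,L}_{K,K'}\sigma_L$.

\section{CSM classes and Bott-Samelson coefficients}

\begin{lem}\label{sum}
Let $\bfi\in R(w)$, and write $\mu^*\sigma_v\cap[\Gamma]=\sum_K a_K[\Gamma_K]$. Then $c_T(w;v)=\sum_K a_K$.
\end{lem}

\begin{proof}
Put $\gamma=c^T(\cT_\Gamma)/\prod_{j=1}^m(1+D_j)$, expanded as a series in the cohomological degree. The normal bundle of $\Gamma_K$ is $\bigoplus_{j\notin K}\mathcal O(D_j)$. So (C1), (C2) and (B1) give
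$$\sum_{L\subset K}\csmt(\Gamma_L^\circ)=c^T(\cT_{\Gamma_K})\cap[\Gamma_K]
=\gamma\prod_{j\in K}(1+D_j)\cap[\Gamma_K]=\sum_{L\subset K}\gamma\cap[\Gamma_L].$$
By induction on $|K|$ we get $\csmt(\Gamma_K^\circ)=\gamma\cap[\Gamma_K]$. Now (C3) shows that $\langle\gamma,[\Gamma_K]\rangle=\chi(\Gamma_K^\circ)=1$ for all $K$, and that $\csmt(X(w)^\circ)=\mu_*(\gamma\cap[\Gamma])$. Therefore, by (\ref{coef}),
\[
c_T(w;v)=\langle\mu^*\sigma_v,\gamma\cap[\Gamma]\rangle=\langle\gamma,\mu^*\sigma_v\cap[\Gamma]\rangle=\sum_K a_K.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The dual form of (B3) is $\mu^*\sigma_v=\sum_{\bfi_K\in R(v)}\sigma_K$. Hence
\begin{equation}\label{aK}
a_{K'}=\langle\sigma_{K'}\,\mu^*\sigma_v,[\Gamma]\rangle=\sum_{K:\ \bfi_K\in R(v)}p^{\bfi,[m]}_{K,K'}.
\end{equation}
Sum over $K'$ and apply Lemma \ref{sum}.
\end{proof}

\begin{rmk}
The formula $\gamma\cap[\Gamma]$ for the CSM class of the complement of a normal crossing divisor is due to Aluffi \cite{Alu99} and Goresky-Pardon \cite{GP02}. On $\Gamma$ it is the starting point of the proof of the recursion in \cite[Section 3]{AM16}, where $\gamma$ is computed as an explicit product. We need only its degree on each stratum.
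\end{rmk}

\section{Relation with the Dunkl elements}

In this section $G=SL(n)$ and (co)homology is non-equivariant. For any word $\bfi$, define a linear map
$$d:H_*(\Gamma)\to\zsn,\qquad d[\Gamma_K]=w_K.$$

\begin{lem}\label{wire}
For $z\in H_*(\Gamma)$ and $1\le a\le n$, we have $d(\mu^*x_a\cap z)=d(z)*\theta_a$.
\end{lem}

\begin{proof}
Each $\Gamma_K$ is itself a Bott-Samelson variety, and its inclusion in $\Gamma$ is compatible with $\mu$ and $d$. As the word is arbitrary, we may thus assume $z=[\Gamma]$. Let $w=d[\Gamma]$.

Put $x^j_p=-c_1(F^j_p/F^j_{p-1})$, so that $x^0_p=0$ and $x^m_p=\mu^*x_p$. Let $k=i_j$. The flags $F^{j-1}$ and $F^j$ give two lines in the plane $F^j_{k+1}/F^j_{k-1}$, and $D_j$ is the zero scheme of the map from either line to the quotient by the other. Hence
\begin{equation}\label{step}
x^j_k-x^{j-1}_{k+1}=D_j,\qquad x^j_{k+1}-x^{j-1}_k=-D_j,\qquad x^j_p=x^{j-1}_p\quad(p\ne k,k+1).
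\end{equation}

We add these relations along one wire of the wiring diagram of $\bfi$. Let $r_j=s_{i_{j+1}}\cdots s_{i_m}$, so that $r_0=w$, $r_m=e$ and $r_{j-1}=s_{i_j}r_j$. For $b\ne a$, put $e_j(b)=\mathbf 1_{r_j(a)>r_j(b)}$. Then $e_{j-1}(b)\ne e_j(b)$ exactly when $\{r_j(a),r_j(b)\}=\{i_j,i_j+1\}$, that is, when the wires $a$ and $b$ cross at step $j$. The difference $e_{j-1}(b)-e_j(b)$ is then $1$ if $r_j(a)=i_j$, and $-1$ if $r_j(a)=i_j+1$. So (\ref{step}) says that
$$x^j_{r_j(a)}-x^{j-1}_{r_{j-1}(a)}=\sum_{b\ne a}\big(e_{j-1}(b)-e_j(b)\big)D_j,$$
and summing over $j$ gives
$$\mu^*x_a=\sum_{b\ne a}\sum_{j=1}^m\big(e_{j-1}(b)-e_j(b)\big)D_j.$$
If $a$ and $b$ cross at step $j$, then $r_j=s_{i_j}r_jt_{ab}$. Deleting the $j$-th letter therefore turns $w$ into $wt_{ab}$, so $d[D_j]=wt_{ab}$. This does not depend on $j$, and the inner sum telescopes after applying $d$:
$$d(\mu^*x_a\cap[\Gamma])=\sum_{b\ne a}\big(e_0(b)-e_m(b)\big)\,wt_{ab}.$$
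By (\ref{star}), the right side is $w*\theta_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\bfi\in R(w)$. Applying Lemma \ref{wire} to $\sigma_v=\Sch_v(x)$, one variable at a time, we obtain
\begin{equation}\label{final}
w*\Sch_v(\theta)=d(\mu^*\sigma_v\cap[\Gamma])=\sum_K a_K\,w_K.
\end{equation}
Thus $\psi(w*\Sch_v(\theta))=\sum_Ka_K=c(w;v)$ by Lemma \ref{sum}.

For the last assertion, note that only sets of size $\ell(w)-\ell(v)$ occur in (\ref{final}). If $u$ has this length, then by (B3) its coefficient in (\ref{final}) equals the coefficient of $[X(u)]$ in $\mu_*(\mu^*\sigma_v\cap[\Gamma])=\sigma_v\cap[X(w)]$. This is $p^w_{u,v}$.
\end{proof}

\begin{example}
Let $w=321$ and $\bfi=(1,2,1)$. Wire $1$ crosses the other wires at steps $2$ and $3$, and $\mu^*x_1=D_2+D_3$. Hence $c(321;s_1)=2$. Applying $d$ gives $s_1s_1+s_1s_2=123+231$, which is indeed $321*([13]+[12])$.
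\end{example}

\begin{rmk}
Equations (\ref{aK}) and (\ref{final}) also give Lee's formula for each $f(w,v,u)$ as a sum of structure constants \cite[Corollary 7.6]{Lee16}. The expansion of $\mu^*x_a$ in the $D_j$ is the type A case of a formula of Demazure \cite{Dem74}. The map $d$ and the cancellation of repeated crossings have algebraic counterparts in \cite[Lemma 7.2]{Lee16}. Non-reduced subwords and wiring diagrams are used in a related way by Liu \cite{Liu}.
\end{rmk}

\section{Concluding remarks}

Theorems \ref{main1} and \ref{main2} are now proved. Lee also asked how his results relate to Huh's positivity theorem. We close by showing that the same inclusion-exclusion over the $\Gamma_K$, combined with the vector fields used by Huh, removes the hypothesis from Theorem \ref{main1}. Positive roots are the nonzero weights of the Lie algebra $\fb$ of $B$, and a character is identified with its equivariant first Chern class.

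\begin{thm}\label{pos}
In every type and for all $v\le w$, the polynomial $c_T(w;v)$ is a nonempty sum of (possibly empty) products of factors $1+\alpha$, with $\alpha$ a positive root. In particular it has nonnegative coefficients in the simple roots, and $c(w;v)>0$.
\end{thm}

The last two assertions were conjectured in \cite{AM16}; see also \cite{AMSS22}. We do not know an earlier proof of them in this generality. We use three standard facts.
\begin{enumerate}
\item[(i)] An equivariant section of a rank $k$ bundle on a smooth variety $M$ has a localized Euler class, of dimension $\dim M-k$, on its zero scheme. This class maps to the top Chern class on $M$. On an open set where the section is transverse, it restricts to the fundamental class of the zero scheme \cite[Section 14.1]{Ful98}, \cite{EG98}.
\item[(ii)] The equivariant class of a stable subvariety of a torus representation is a nonempty sum of products of weights of the representation \cite[Section 8.5]{MS05}.
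\item[(iii)] The class $\sigma_v$ is represented by the opposite Schubert variety $Y(v)$. The intersection $X(u)^\circ\cap Y(v)$ is nonempty exactly when $v\le u$, and then has dimension $\ell(u)-\ell(v)$ \cite{Ric92}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{pos}]
Let $N=\dim\fb$, and let $\mathbb C^*$ scale $\fb$ with weight $\hbar$. We work $T\times\mathbb C^*$-equivariantly, so the homology of $X\times\fb$ is $H_*^T(X)[\hbar]$. Let $Z\subset X\times\fb$ be the scheme of pairs $(x,\xi)$ such that the vector field of $\xi$ vanishes at $x$. Over the $B$-orbit $X(u)^\circ$ it is a vector bundle of rank $N-\ell(u)$. The closures $Z_u$ of these bundles all have dimension $N$, and they are the irreducible components of $Z$. We claim that
\begin{equation}\label{Zw}
\csmt(X(w)^\circ)=[Z_w]\big|_{\hbar=1}.
\end{equation}

Take $\bfi\in R(w)$ and $K\subset[m]$. The action of $B$ on $\Gamma_K$ gives a section of $\cT_{\Gamma_K}\otimes\mathbb C_\hbar$ on $\Gamma_K\times\fb$, whose zero scheme $V_K$ maps properly to $Z$. The localized Euler class has dimension $N$, so its image in $Z$ is $\sum_un_u[Z_u]$ for some integers $n_u$.

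To find them, choose $\xi\in\operatorname{Lie}T$ on which no nontrivial character has zero differential. The zeros of $\xi$ on $\Gamma_K$ and on $X$ are the finitely many $T$-fixed points, and they are nondegenerate. Hence $V_K$ and $Z$ are finite and \'etale over a neighborhood of $\xi$ in $\fb$, and $Z_u$ is the only component of $Z$ through $(uB,\xi)$. By (i), $n_u$ is the number of $T$-fixed points of $\Gamma_K$ above $uB$. Each $\Gamma_L^\circ$ contains one fixed point, and it lies above $w_LB$. At $\hbar=1$ the top Chern class of $\cT_{\Gamma_K}\otimes\mathbb C_\hbar$ becomes $c^T(\cT_{\Gamma_K})$, so
$$\sum_{L\subset K}\mu_*\csmt(\Gamma_L^\circ)=\mu_*\big(c^T(\cT_{\Gamma_K})\cap[\Gamma_K]\big)=\sum_{L\subset K}[Z_{w_L}]\big|_{\hbar=1}.$$
By induction on $|K|$ the two sums agree term by term. The term $L=[m]$ is (\ref{Zw}).

By (\ref{coef}) and (\ref{Zw}), we obtain $c_T(w;v)$ by pushing $[Z_w]\cdot[Y(v)\times\fb]$ forward to $\fb$ and setting $\hbar=1$. By (iii), applied over each cell, $Z\cap(Y(v)\times\fb)$ has dimension at most $N-\ell(v)$. So $Z_w$ meets $Y(v)\times\fb$ properly, and the product is a combination of all the components of the intersection, with positive coefficients. Since $v\le w$, there is $b\in B$ with $bwB\in Y(v)$. The point $(bwB,\operatorname{Ad}_b\xi)$ lies in the intersection, and the fiber of $Z$ over $\operatorname{Ad}_b\xi$ is finite. A component through this point is therefore generically finite over its image in $\fb$. Thus the push-forward is a nonzero effective cycle, stable under $T\times\mathbb C^*$. The weights of $\fb$ are $\hbar$ and the $\hbar+\alpha$, so (ii) finishes the proof.
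\end{proof}

Huh \cite{Huh16} studies the zeros of the vector fields of $\fb$ on a resolution with finitely many $B$-orbits. Liu, Sheshmani and Yau \cite{LSY26} extend his result by discarding components after push-forward. Above, finiteness of the number of orbits is needed only on $X$. The use of regular semisimple elements to separate the $Z_u$ is familiar from Springer theory \cite[Chapter 3]{CG97} and from stable envelopes \cite{MO19}.

Theorem \ref{pos} does not address the signs of the individual numbers $f(w,v,u)$. In particular, our proof of (\ref{refined}), like Lee's, assumes Conjecture \ref{posfk}.

\end{document}
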